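\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\newcommand{\F}{\mathsf{F}}
\newcommand{\sset}{\mathsf{S}}
\newcommand{\rset}{\mathsf{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\fvd}{\mathsf{FVD}}
\newcommand{\face}{\mathsf{f}}
\newcommand{\py}{{y^+}}
\newcommand{\ny}{{y^-}}
\newcommand{\px}{{x^+}}
\newcommand{\nx}{{x^-}}

\title{Output-sensitive farthest-point Voronoi diagrams\\ in the presence of rectangular obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the geodesic $L_1$ farthest-point Voronoi diagram of $m$ point sites among $n$ axis-aligned rectangular obstacles can be computed in $n^{1+o(1)}+O(m\log^5N+K\log^4N)$ time, where $N=n+m$ and $K$ is the complexity of the diagram. This is within a factor $N^{o(1)}$ of optimal for every $K$, whereas the best previous algorithm takes $\Omega(nm)$ time however small the diagram is. We also build, in $N^{1+o(1)}$ worst-case time and space, a data structure for farthest-neighbor queries with $O(\log^4N)$ query time. Earlier structures with polylogarithmic query time have size $\Theta(nm)$. It follows that the geodesic diameter of the sites can be found in $N^{1+o(1)}$ time, down from $O(N^{1.5}\log^2N)$.
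\end{abstract}

\section{Introduction}
The farthest-point Voronoi diagram of a set of sites groups the points of a space according to which site is farthest from them. For $m$ points in the Euclidean plane it takes $O(m\log m)$ time to compute~\cite{shamos1975}. In a simple $k$-gon, where distances are measured along shortest paths, a line of work that includes Aronov et al.~\cite{aronov1993} led to the optimal $O(k+m\log m)$-time algorithm of Wang~\cite{wang2021}. In both settings the diagram has linear size.

Obstacles can make the diagram much larger. Bae and Chwa~\cite{bae2009} proved that its worst-case complexity among polygonal obstacles with $k$ vertices is $\Theta(mk)$, and they computed it in $O(mk\log^2(m+k)\log k)$ time.

This paper concerns $n$ disjoint axis-aligned rectangles and the $L_1$ metric. Let $N=n+m$. Ben-Moshe, Katz and Mitchell~\cite{moshe2001} showed that the worst-case complexity is $\Theta(nm)$ here, and they answered farthest-neighbor queries in $O(\log N)$ time with $O(nm)$ space and $O(nm\log N)$ preprocessing. Ben-Moshe, Bhattacharya and Shi~\cite{moshe2005} lowered the space to $O(N^{1.5})$ and the preprocessing to $O(N^{1.5}\log^2N)$, at the price of $O(\sqrt N\log N)$ query time. Kim, Seo, Ahn and Ahn~\cite{kim2022} constructed both the diagram and an $O(\log N)$-time query structure in $O(nm+n\log n+m\log m)$ time and $O(nm)$ space. For the diagram this is optimal in the worst case. However, their algorithm spends $\Theta(m)$ time on every rectangle, even when the whole diagram has size $O(N)$.

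Two related problems ask for the geodesic diameter of the sites, which is their largest pairwise distance, and for their geodesic center, which is the set of points whose farthest site is nearest. To our knowledge, the best bounds are $O(N^{1.5}\log^2N)$ for the diameter~\cite{moshe2005} and $O(nm+n\log n+m\log m)$ for the center~\cite{kim2022}.

\subparagraph*{Our Result.}
We compute the diagram in
\[
n^{1+o(1)}+O(m\log^5N+K\log^4N)
\]
time and $n^{1+o(1)}+O(m+K)$ space, where $K\ge n$ is its complexity (Theorem~\ref{thm:fvd}). Every algorithm needs $\Omega(m+K)$ time, so this is almost optimal for all values of $K$. For example, if an obstacle touches $O(1)$ Voronoi regions on average, the time drops from $\Omega(nm)$ to $N^{1+o(1)}$. The algorithm of Kim et al.\ can still be faster when $K$ is within a factor $N^{o(1)}$ of $nm$. Running the two in lockstep achieves the smaller time bound.

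For queries, the gain holds in the worst case. In $n^{1+o(1)}+O(m\log^5N)$ time we build a structure of size $n^{1+o(1)}+O(m)$ that reports a farthest site in $O(\log^4N)$ time (Theorem~\ref{thm:query}). Compared with~\cite{kim2022}, the construction time and space go from quadratic to almost linear, and the query time grows by a polylogarithmic factor. Compared with~\cite{moshe2005}, all three bounds improve polynomially. The diameter is obtained in $N^{1+o(1)}$ time, and the center within the time bound for the diagram.

\subparagraph*{Outline.}
Following Kim et al.~\cite{kim2022}, we use one farthest-point map for each of the four axis directions. Our maps are defined differently, so that every site takes part at every point of the plane. On a line perpendicular to its direction, a map is the upper envelope of $m$ functions, any two of which cross at most once. This is a version of the ordering lemma in~\cite{kim2022}, which builds on~\cite{moshe2001}.

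Our main observation is that, as the line sweeps the plane, each site leaves this envelope at most once and enters it at most once. The breakpoints of the envelope may move $\Theta(nm)$ times, but the list of its sites changes only $O(m)$ times. We store the lists alone, and we find their changes with $O(m\log^2N)$ distance computations.

Each distance computation reduces to a few queries in a planar graph, an approach that goes back to ElGindy and Mitra~\cite{elgindy1994}. We answer these with the distance oracle of Charalampopoulos et al.~\cite{oracle2023}, as constructed by Mozes and Prigan~\cite{mozes2026}. The oracle is the only source of the term $n^{1+o(1)}$. Zheng and Prigan~\cite{zheng2026} also combine this oracle with envelopes of functions that cross once, and they obtain the diameter of a general $k$-vertex planar graph in $\widetilde O(k^{3/2})$ time.

To construct the diagram, we show that a site which is farthest just in front of a rectangle is also farthest somewhere just behind it. This lets us list the relevant sites in every face of the vertical decomposition by working backwards, with little wasted effort. The lists give one partial diagram for the vertical directions, and the horizontal decomposition gives another. We glue the two along four monotone chains of grid cells.

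\section{Preliminaries}\label{sec:prelim}
Let $\rset$ consist of $n\ge1$ open axis-aligned rectangles with pairwise disjoint closures. Let $\F$ be the complement of their union, and let $\sset\subset\F$ be a set of $m$ sites. We write $p=(x(p),y(p))$, and $|pq|$ for the $L_1$ distance between $p$ and $q$. The geodesic distance $d(p,q)$ is the length of a shortest rectilinear path from $p$ to $q$ in $\F$. We work in the real RAM and need no further assumption of general position.

To break ties, we fix an arbitrary order of priority on the sites. A \emph{key} is a pair $(v,s)$ of a number and a site. Keys are compared first by $v$ and then by priority. For $p\in\F$, \emph{the farthest site} $\varphi(p)$ is the site $s$ with the largest key $(d(s,p),s)$.

Let $\B$ be a closed box whose interior contains the sites and the closures of the rectangles. If $p\notin\B$ and $p'$ is the point of $\B$ nearest to $p$, then projecting paths onto $\B$ shows that $d(s,p)=d(s,p')+|p'p|$ for every site $s$. Hence $\varphi(p)=\varphi(p')$, and we only need the diagram inside $\B$.

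A \emph{subdivision} partitions $\F\cap\B$ into \emph{elements}: the vertices, open edges and open faces of a plane straight-line graph. Take any subdivision such that $\varphi$ is constant on each element. Erase every interior edge that has the same site as the faces on its two sides. Then erase every isolated vertex that has the same site as its face, and every vertex whose only edges are two collinear edges with the same site as itself. What remains depends only on $\varphi$. It is the \emph{farthest-point Voronoi diagram} $\fvd$, and $K$ is its number of elements. In particular, $K$ is at most the size of the diagram that records all farthest sites of each point.

\subsection{Four directional distances}
We give the definitions for the direction $\py$. Those for $\ny$, $\px$ and $\nx$ are obtained by rotating the plane, with the priorities unchanged.

Number the rectangles $R_1,\dots,R_n$ so that the $y$-coordinates of their centers satisfy $c_1\le\dots\le c_n$, and let $(a_\ell,b_\ell)$ be the $x$-range of $R_\ell$. The \emph{level} $\lambda(p)$ of a point $p$ is the number of indices $\ell$ with $c_\ell<y(p)$. For a $1$-Lipschitz function $g:\mathbb R\to\mathbb R$, put
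\[
(T_\ell g)(x)=
\begin{cases}
\min\{g(a_\ell)+x-a_\ell,\ g(b_\ell)+b_\ell-x\}&\text{if }a_\ell\le x\le b_\ell,\\
g(x)&\text{otherwise.}
\end{cases}
\]
Then $T_\ell g$ is $1$-Lipschitz, $T_\ell g\ge g$, and $T_\ell g=g$ outside the open interval $(a_\ell,b_\ell)$. On $[a_\ell,b_\ell]$ we call $T_\ell g$ a \emph{tent}. The two terms of the minimum are equal at one point of $[a_\ell,b_\ell]$, the \emph{peak}. For a site $s$ and $0\le\ell\le n$, define
\[
g_s^\ell(x)=
\begin{cases}
|x-x(s)|-y(s)&\text{if }\ell\le\lambda(s),\\
(T_\ell\, g_s^{\ell-1})(x)&\text{if }\ell>\lambda(s),
\end{cases}
\qquad\text{and}\qquad
u_s^{\py}(p)=y(p)+g_s^{\lambda(p)}(x(p)).
\]
The \emph{directional distance} $u_s^{\py}$ is defined on the whole plane, including below $s$ and inside the obstacles. The definitions give the following.

\begin{observation}\label{obs:shape}
Let $j$ be the largest index with $j\le\ell$ and $a_j<x<b_j$, or $j=0$ if there is none. Then $g_s^\ell(x)=g_s^j(x)$. If $j>\lambda(s)$, then $g_s^j$ is a tent on $[a_j,b_j]$, determined by its values at $a_j$ and $b_j$. Otherwise $g_s^j=g_s^0$.
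\end{observation}

\begin{lemma}\label{lem:basic}
Let $s$ be a site, $\delta$ a direction, $p$ any point of the plane, and $\tau>0$.
\begin{enumerate}[(a)]
\item Moving $p$ by $\tau$ in direction $\delta$ increases $u_s^\delta(p)$ by at least $\tau$, and by exactly $\tau$ if the segment traversed lies in $\F$.
\item Moving $p$ by $\tau$ perpendicularly to $\delta$ changes $u_s^\delta(p)$ by at most $\tau$.
\item We have $u_s^{\py}(x,y)=y+g_s^{\ell-1}(x)$ on the bottom side of $R_\ell$, and $u_s^{\py}(x,y)=y+g_s^{\ell}(x)$ on its top side.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\delta=\py$. Moving from $(x,y)$ to $(x,y+\tau)$ adds $\tau$ and passes from $g_s^{j-1}(x)$ to $g_s^j(x)$ for each $j$ with $y\le c_j<y+\tau$. Such a step never lowers the value, and it has no effect unless $(x,c_j)\in R_j$. This proves (a). It also proves (c), because between the bottom and top sides of $R_\ell$ only the step $j=\ell$ can have an effect. Part (b) holds because every $g_s^j$ is $1$-Lipschitz.
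\end{proof}

The next lemma recasts the theorem of de Rezende, Lee and Wu~\cite{rezende1985} that shortest paths among rectangles are monotone. We prove it in the form we need.

\begin{lemma}\label{lem:max}
For $s\in\sset$ and $p\in\F$ we have $d(s,p)=\max_\delta u_s^\delta(p)$. If $y(p)<y(s)$, then $u_s^{\py}(p)<d(s,p)$.
\end{lemma}
\begin{proof}
Each $u_s^\delta$ vanishes at $s$, and by Lemma~\ref{lem:basic} it grows at rate at most one along a rectilinear path in $\F$. So $u_s^\delta(p)\le d(s,p)$. If $y(p)<y(s)$, then $\lambda(p)\le\lambda(s)$ and $u_s^{\py}(p)=|x(p)-x(s)|+y(p)-y(s)<|sp|$. It remains to find a direction with $u_s^\delta(p)\ge d(s,p)$.

Each closed quadrant around $s$ contains an unbounded rectilinear path from $s$ that lies in $\F$ and is monotone in both coordinates: walk horizontally and, when blocked, follow the obstacle to its corner. Follow the path of a quadrant containing $p$ until it first meets the vertical or the horizontal line through $p$. This shows that, after a rotation, $p$ lies on or vertically above the union $C$ of the two upper paths. Let $W$ be the set of points of $\F$ on or vertically above $C$. We prove $d(s,p)\le u_s^{\py}(p)$ for all $p\in W$, by induction on the number of rectangles whose top side has height at most $y(p)$.

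Let $q\in C$ be equal to $p$ or vertically below it. If the segment $qp$ lies in $\F$, then $d(s,p)=|sp|=y(p)+g_s^0(x(p))\le u_s^{\py}(p)$. Otherwise let $R_\ell$ be the highest rectangle that $qp$ meets. Since $y(s)\le y(q)<c_\ell$, we have $\ell>\lambda(s)$. The curve $C$ is $x$-monotone and unbounded at both ends, stays in the half-plane $y\ge y(s)$, and avoids $R_\ell$. Starting from $q$, it therefore reaches both lines $x=a_\ell$ and $x=b_\ell$ no higher than the bottom side of $R_\ell$. Thus both bottom corners of $R_\ell$ are in $W$.

By Lemma~\ref{lem:basic}(a),(c) and the definition of $T_\ell$, one of these corners $z$ satisfies $u_s^{\py}(p)=u_s^{\py}(z)+|zp|$. The path from $z$ along a vertical side and the top side of $R_\ell$, and then up to $p$, lies in $\F$ and has length $|zp|$. The induction hypothesis for $z$ finishes the proof.
\end{proof}

\subsection{Evaluating the directional distances}
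We use two known data structures.

\begin{fact}[{\cite[Theorem 1.1]{mozes2026}}]\label{fact:oracle}
A directed planar graph with $k$ vertices and nonnegative edge weights can be preprocessed in $k^{1+o(1)}$ time and space so that the exact distance from any vertex to any other can be reported in $\log^{2+o(1)}k$ time.
\end{fact}

\begin{fact}[\cite{sarnak1986}]\label{fact:persistent}
All versions of a balanced search tree produced by $k$ insertions and deletions can be built in $O(k\log k)$ time and stored in $O(k)$ space, so that any version can be searched in $O(\log k)$ steps. The same bounds hold for vertical ray shooting among $k$ disjoint horizontal segments.
\end{fact}

\begin{lemma}\label{lem:eval}
After preprocessing $\rset$ in $n^{1+o(1)}$ time and space, we can compute $g_s^\ell(x)$ for any given $s$, $\ell$ and $x$ in $O(\log^3N)$ time.
\end{lemma}
\begin{proof}
For each $\ell$, draw the boundary of the box $Q_\ell=[a_\ell,b_\ell]\times[\ell-\frac12,\ell]$. Extend its vertical sides up and down until they touch another box or reach height $0$ or $n+1$. The drawing is a plane graph $G$ with $O(n)$ vertices, and a sweep builds it in $O(n\log n)$ time. Direct each vertical edge upwards with weight $0$. Direct each horizontal edge both ways with weight equal to its length. Apply Fact~\ref{fact:oracle} to $G$.

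Fix $i$ and $e\in\{a_i,b_i\}$. For $\ell\ge i$, let $h^\ell=h^\ell_{i,e}$ be the result of applying $T_{i+1},\dots,T_\ell$ in this order to $x\mapsto|x-e|$. For a point $(x,\ell)$ of the drawing, let $D(x,\ell)$ be its distance from the vertex $(e,i)$. We claim that there is a closed interval $I_\ell\ni e$ such that
\begin{enumerate}[(i)]
\item $D(x,\ell)=h^\ell(x)$ if $x\in I_\ell$, and $D(x,\ell)=\infty$ otherwise;
\item $h^\ell(x)=|x-e|$ outside the interior of $I_\ell$;
\item for each endpoint $z$ of $I_\ell$, the drawing contains the segment from $(z,\ell)$ to $(z,\ell+\frac12)$.
\end{enumerate}
This holds for $I_i=[a_i,b_i]$. Let $\ell>i$ and $[a,b]=[a_\ell,b_\ell]$. A point $(x,\ell)$ of the drawing with $x\notin[a,b]$ lies on a vertical segment that spans the heights from $\ell-1$ to $\ell+\frac12$. For such $x$, neither $D$ nor $h$ changes from $\ell-1$ to $\ell$. If $[a,b]$ misses $I_{\ell-1}$, then $Q_\ell$ is unreachable and $h^{\ell-1}$ has constant slope $\pm1$ on $[a,b]$. Then $h^\ell=h^{\ell-1}$, and we take $I_\ell=I_{\ell-1}$.

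Otherwise take $I_\ell=I_{\ell-1}\cup[a,b]$, which satisfies (ii) and (iii). The distance to the corner $(a,\ell-\frac12)$ is the minimum of $h^{\ell-1}(x)+x-a$ over those $x\in I_{\ell-1}\cap[a,b]$ at which a vertical edge enters $Q_\ell$ from below. It is at least $h^{\ell-1}(a)$ by the Lipschitz property. Equality is attained by $x=a$ if $a\in I_{\ell-1}$. If not, it is attained by the left endpoint of $I_{\ell-1}$, by (ii) and (iii). Likewise, the distance to $(b,\ell-\frac12)$ is $h^{\ell-1}(b)$. The top side of $Q_\ell$ can be reached only through these two corners, so $D=T_\ell h^{\ell-1}$ there. This proves the claim.

Hence one oracle query gives $h^j_{i,e}(e')$ for any $j\ge i$ and $e'\in\{a_j,b_j\}$. The value is $D(e',j)$ if that is finite, and $|e-e'|$ otherwise.

Now let $s$, $\ell$ and $x$ be given. By binary search and ray shooting, find the smallest $i>\lambda(s)$ with $a_i<x(s)<b_i$, and the index $j$ of Observation~\ref{obs:shape}. The operators $T_k$ with $\lambda(s)<k<i$ leave $g_s^0$ unchanged. So if $i$ does not exist or $j<i$, the answer is $g_s^0(x)$. Otherwise, note that $g_s^i=\min_e\{|x(s)-e|+h^i_{i,e}\}-y(s)$. Every $T_k$ commutes with pointwise minima and with adding constants, and $g_s^j$ is a tent on $[a_j,b_j]$. Therefore
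\[
g_s^\ell(x)=\min_{e\in\{a_i,b_i\},\ e'\in\{a_j,b_j\}}\bigl\{|x(s)-e|+h^j_{i,e}(e')+|e'-x|\bigr\}-y(s),
\]
which takes four oracle queries.
\end{proof}

We call one use of Lemma~\ref{lem:eval}, in any direction, an \emph{evaluation}. Whenever we bound the number of evaluations in a procedure by $O(t)$, its other work takes $O(t\log N)$ time.

\section{Farthest-point Maps}\label{sec:maps}
For a direction $\delta$ and any point $p$, let $U^\delta(p)$ be the largest key $(u_s^\delta(p),s)$ over $s\in\sset$. The \emph{farthest-point map} of $\delta$ assigns to $p$ the site of $U^\delta(p)$. By Lemma~\ref{lem:max},
\begin{equation}\label{eq:key}
\bigl(d(\varphi(p),p),\varphi(p)\bigr)=\max_\delta U^\delta(p)\qquad\text{for all }p\in\F.
\end{equation}
We study the map of $\py$. Sort the sites by $x$-coordinate, breaking ties arbitrarily, and denote this order by $\prec$. We say that $t$ \emph{beats} $s$ at $x$ on level $\ell$ if $(g_t^\ell(x),t)>(g_s^\ell(x),s)$. The \emph{winner} $w_\ell(x)$ is the site that beats all others there, so the map assigns $w_{\lambda(p)}(x(p))$ to $p$. The first lemma is the analogue of~\cite[Lemma 3]{kim2022} for our maps.

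\begin{lemma}\label{lem:order}
Fix a level $\ell$ and sites $s\prec t$. If $t$ beats $s$ at $x$, it does so at every $x'<x$. If $s$ beats $t$ at $x$, it does so at every $x'>x$. In particular, $w_\ell$ is non-increasing with respect to $\prec$.
\end{lemma}
\begin{proof}
It suffices to show that the sign of $\Delta^\ell=g_t^\ell-g_s^\ell$, taken in $\{-1,0,1\}$, is non-increasing in $x$.

First let $\ell\le\max\{\lambda(s),\lambda(t)\}$, and suppose $y(t)\ge y(s)$. Then $g_t^\ell=g_t^0$. On $(-\infty,x(t)]$ this function has slope $-1$, so $\Delta^\ell$ is non-increasing. For $x\ge x(t)$ we have
\[
g_t^\ell(x)=x-x(t)-y(t)<x-x(s)-y(s)\le g_s^\ell(x),
\]
so $\Delta^\ell$ is negative. If instead $y(s)>y(t)$, the same argument shows that $\Delta^\ell$ is positive on $(-\infty,x(s)]$ and non-increasing on $[x(s),\infty)$.

For larger $\ell$ we use induction. Outside $(a_\ell,b_\ell)$ we have $\Delta^\ell=\Delta^{\ell-1}$. On $[a_\ell,b_\ell]$ it is the difference of two tents, which is linear between the peaks and constant on either side, and hence monotone. If it is non-increasing, we are done. Otherwise $\Delta^{\ell-1}(a_\ell)<\Delta^{\ell-1}(b_\ell)$. By the induction hypothesis these two values have the same sign, and $\Delta^\ell$ has that sign on all of $[a_\ell,b_\ell]$.
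\end{proof}

A rectangle above a site may displace the interval on which the site wins. The next lemma shows that it cannot destroy that interval.

\begin{lemma}\label{lem:peak}
Let $\ell>\lambda(s)$, and suppose $s=w_{\ell-1}(x_0)$ for some $x_0\in[a_\ell,b_\ell]$. Let $x^*$ be the peak of $g_s^\ell$ on $[a_\ell,b_\ell]$. Then $s=w_\ell(x^*)$ and $g_s^\ell(x^*)\ge g_s^{\ell-1}(x_0)+|x^*-x_0|$.
\end{lemma}
\begin{proof}
Let $t\succ s$. By Lemma~\ref{lem:order}, $s$ beats $t$ at $b_\ell$ on level $\ell-1$. It does so on level $\ell$ too, because no value at $b_\ell$ changes. From $b_\ell$ to $x^*$, the function $g_s^\ell$ gains exactly $b_\ell-x^*$, and $g_t^\ell$ gains at most that much. So $s$ beats $t$ at $x^*$ on level $\ell$. For $t\prec s$, use $a_\ell$ in place of $b_\ell$.

Moreover, $g_s^\ell(x^*)=g_s^{\ell-1}(a_\ell)+x^*-a_\ell\ge g_s^{\ell-1}(x_0)+x^*-x_0$ by the Lipschitz property. The same computation at $b_\ell$ gives $g_s^\ell(x^*)\ge g_s^{\ell-1}(x_0)+x_0-x^*$.
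\end{proof}

Let $A_\ell=\{w_\ell(x)\mid x\in\mathbb R\}$. We call its members \emph{alive} on level $\ell$.

\begin{lemma}\label{lem:alive}
If $\ell\le\lambda(s)$ and $s\in A_\ell$, then $s\in A_{\ell-1}$. If $\ell>\lambda(s)$ and $s\in A_{\ell-1}$, then $s\in A_\ell$. Hence, along the sequence $A_0,\dots,A_n$, each site is deleted at most once and inserted at most once.
\end{lemma}
\begin{proof}
If $\ell\le\lambda(s)$, then $g_s^{\ell-1}=g_s^\ell$, while $g_t^{\ell-1}\le g_t^\ell$ for all $t$. So $s=w_\ell(x)$ implies $s=w_{\ell-1}(x)$. Now let $\ell>\lambda(s)$ and $s=w_{\ell-1}(x_0)$. If $x_0\notin[a_\ell,b_\ell]$, then no value at $x_0$ changes and $s=w_\ell(x_0)$. Otherwise Lemma~\ref{lem:peak} applies.
\end{proof}

\section{Data Structure for Farthest-neighbor Queries}\label{sec:query}
For each direction, the structure stores the sets $A_0,\dots,A_n$ and no breakpoints. We first compute the envelope of a subset on a single level, and then use this to find all changes in the sequence.

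\subsection{Computing one envelope}
For $X\subseteq\sset$, let $A_\ell(X)$ be the set of sites of $X$ that beat all other sites of $X$ at some $x$ on level $\ell$.

\begin{lemma}\label{lem:envelope}
Given $\ell$ and $X$, we can compute $A_\ell(X)$ with $O(|X|\log N)$ evaluations.
\end{lemma}
\begin{proof}
For $s\prec t$, Lemma~\ref{lem:order} says that $t$ beats $s$ on a leftward ray, which may be open, closed, empty or all of $\mathbb R$. A binary search among the $2n$ numbers $a_j,b_j$ confines the end of the ray to one of the intervals between or beyond them. On that interval, Observation~\ref{obs:shape} gives explicit formulas for both functions. Thus the ray is found with $O(\log N)$ evaluations.

Insert the sites of $X$ in increasing order, and keep the current winners and their intervals on a stack, with the leftmost interval on top. A new site $t$ wins on an intersection of leftward rays, which is again a leftward ray. Pop the top site as long as $t$ beats it on its whole interval. If the stack becomes empty, $t$ wins everywhere. Otherwise $t$ wins exactly on the ray where it beats the top site, and we remove this ray from the interval of that site. Push $t$ if it wins anywhere. In total $O(|X|)$ rays are computed.
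\end{proof}

\subsection{Finding all changes}
\begin{lemma}\label{lem:changes}
We can compute $A_0$ and all symmetric differences $A_{\ell-1}\triangle A_\ell$ with $O(m\log^2N)$ evaluations and $O(m\log N)$ recursive calls, using $O(N)$ working space.
\end{lemma}
\begin{proof}
For levels $l<r$, let $Z(l,r)$ consist of the sites in $A_l\triangle A_r$ and the sites $s$ with $l<\lambda(s)<r$. By Lemma~\ref{lem:alive}, a site outside $Z(l,r)$ is alive either on all of the levels $l,\dots,r$ or on none of them.

We describe a recursive procedure for a range $(l,r)$. It receives $Z=Z(l,r)$, together with the status of each of its sites on levels $l$ and $r$. A global search tree holds $A_l$ when the call starts and $A_r$ when it ends. We prepare the first call $(0,n)$ by computing $A_0$ and $A_n$ with Lemma~\ref{lem:envelope}.

If $Z$ is empty, the call returns. If $r=l+1$, then $Z=A_l\triangle A_r$, so we report it and update the tree. Otherwise let $k=\lfloor(l+r)/2\rfloor$ and $C=A_l\setminus Z$. Then $C\subseteq A_k\subseteq C\cup Z$. Let $X$ consist of $Z$ and, for each site of $Z$, its predecessor and successor in $C$ where these exist. We obtain $X$ with $O(|Z|)$ tree operations by removing $Z$ from the tree temporarily.

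We claim that $Z\cap A_k=Z\cap A_k(X)$. The inclusion from left to right is clear. Conversely, suppose that $s\in Z$ beats the rest of $X$ at $x$ on level $k$, but $t=w_k(x)$ differs from $s$. Then $t\in C\setminus X$. Assume $t\succ s$, the other case being symmetric. The successor $t'$ of $s$ in $C$ lies in $X$, so $s\prec t'\prec t$. Since $t'$ is alive, $t'=w_k(x')$ for some $x'$, and $x'>x$ because $w_k$ is non-increasing. So $t'$ beats $s$ at $x'$, and by Lemma~\ref{lem:order} also at $x$. This contradiction proves the claim.

Thus $O(|Z|\log N)$ evaluations give the status of every site of $Z$ on level $k$. From this we form $Z(l,k)$ and $Z(k,r)$, which are subsets of $Z$. We discard $Z$, and recurse on $(l,k)$ and then on $(k,r)$.

Consider any family of ranges with disjoint interiors. By Lemma~\ref{lem:alive}, a site belongs to at most three of their sets $Z$: one for its deletion, one for its insertion, and one for $\lambda(s)$. Applied to each of the $O(\log N)$ depths of the recursion, this bounds the evaluations and the calls. Applied to the calls waiting to be executed, it bounds the space.
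\end{proof}

\subsection{Answering a query}
We keep $A_\ell$ in a search tree ordered by $\prec$, in which each site is stored together with its successor. One change to the set causes $O(1)$ insertions and deletions of such records. By Lemma~\ref{lem:alive} and Fact~\ref{fact:persistent}, all versions take $O(m)$ space, plus one pointer for each level.

Let $s\prec t$ be consecutive in $A_\ell$. Then
\[
w_\ell(x)\succeq t\quad\Longleftrightarrow\quad t\text{ beats }s\text{ at }x\text{ on level }\ell.
\]
Indeed, if $w_\ell(x)\succeq t$, then $t=w_\ell(x')$ for some $x'\ge x$, and $t$ beats $s$ at $x$ by Lemma~\ref{lem:order}. Otherwise $w_\ell(x)\preceq s$, and $s$ beats $t$ at $x$ for the symmetric reason. So one search in the version for $\lambda(p)$ finds $U^{\py}(p)$ with $O(\log N)$ evaluations, for any point $p$ of the plane. We do this in all four directions and apply~\eqref{eq:key}. Together with Lemmas~\ref{lem:eval} and~\ref{lem:changes}, this proves our first theorem.

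\begin{theorem}\label{thm:query}
Given $m$ point sites and $n$ disjoint axis-aligned rectangular obstacles, with $N=n+m$, we can build in $n^{1+o(1)}+O(m\log^5N)$ time a data structure of size $n^{1+o(1)}+O(m)$ that reports the $L_1$ geodesic farthest site of a query point, and its distance, in $O(\log^4N)$ time.
\end{theorem}

One query at each site gives the following.

\begin{corollary}\label{cor:diameter}
A farthest neighbor of every site, and hence the $L_1$ geodesic diameter of the sites, can be computed in $n^{1+o(1)}+O(m\log^5N)$ time.
\end{corollary}

\section{Computing the Diagram in Output-sensitive Time}\label{sec:fvd}
We avoid constructing the four maps, since parts of a map may be hidden by the other maps and cannot be charged to the output. For $R\in\rset\cup\{\B\}$, let $k_R$ be the number of different values that $\varphi$ takes on the boundary of $R$, and put
\[
\kappa=\sum_{R\in\rset\cup\{\B\}}k_R .
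\]
These boundaries are pairwise disjoint, and each is a union of elements of $\fvd$. Hence $n\le\kappa\le K$. We will charge the work to $\kappa$.

We say that $s$ is \emph{$\delta$-farthest} at $p\in\F$ if $(u_s^\delta(p),s)=\max_{\delta'}U^{\delta'}(p)$. By~\eqref{eq:key}, this implies $\varphi(p)=s$ and $d(s,p)=u_s^\delta(p)$. The structure of Section~\ref{sec:query} tests the property with $O(\log N)$ evaluations.

\subsection{Listing the sites of each face}
Extend the vertical sides of the rectangles until they meet another rectangle or the boundary of $\B$. This vertical decomposition covers $\F\cap\B$ by $O(n)$ closed boxes, its \emph{faces}. For a face $\face$ and $\delta\in\{\py,\ny\}$, let $L_\delta(\face)$ be the set of sites that are $\delta$-farthest at some point of $\face$. By Lemma~\ref{lem:basic}(a),(c) and Observation~\ref{obs:shape}, on $\face$ we have
\begin{equation}\label{eq:face}
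u_s^{\py}(x,y)=y+g(x),
\end{equation}
where $g$ has slopes $\pm1$ and at most one breakpoint. A formula for $g$ takes $O(1)$ evaluations.

\begin{lemma}\label{lem:apex}
If $s\in L_{\py}(\face)$, then $s$ is $\py$-farthest at a top corner of $\face$, or at the point of the top side whose $x$-coordinate is the breakpoint of $g$.
\end{lemma}
\begin{proof}
Start at a point of $\face$ where $s$ is $\py$-farthest, and move up to the top side. Then move horizontally in a direction in which $g$ increases, until one of the stated points is reached. Along the way $u_s^{\py}$ grows at rate one, and by Lemma~\ref{lem:basic} no directional distance grows faster.
\end{proof}

So membership in $L_{\py}(\face)$ can be tested with $O(\log N)$ evaluations. The next lemma tells us which sites to test.

\begin{lemma}\label{lem:through}
If $s$ is $\py$-farthest at a point of the bottom side of $R_\ell$, then it is $\py$-farthest at some point of the top side of $R_\ell$.
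\end{lemma}
\begin{proof}
Let $y_1<y_2$ be the heights of the two sides, and let $p=(x_0,y_1)$ be the given point. Lemma~\ref{lem:max} gives $y(s)\le y_1$, so $\ell>\lambda(s)$. Lemma~\ref{lem:basic}(c) gives $s=w_{\ell-1}(x_0)$. Let $p'=(x^*,y_2)$, with $x^*$ as in Lemma~\ref{lem:peak}. By that lemma, $s$ is the site of $U^{\py}(p')$, and $u_s^{\py}(p')\ge u_s^{\py}(p)+|pp'|$.

Now take any site $t$ and any $\delta\ne\py$. The segment from $p$ to $(x^*,y_1)$ lies in $\F$, so $u_t^\delta$ gains at most $|x^*-x_0|$ along it. From there up to $p'$, the function $u_t^\delta$ decreases if $\delta=\ny$, and it gains at most $y_2-y_1$ if $\delta\in\{\px,\nx\}$, by Lemma~\ref{lem:basic}(a),(b). In total it gains at most $|pp'|$, so its key does not overtake that of $u_s^{\py}$.
\end{proof}

\begin{lemma}\label{lem:lists}
The lists $L_{\py}(\face)$ have total size $O(\kappa)$, and they can be computed with $O((m+\kappa)\log N)$ evaluations.
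\end{lemma}
\begin{proof}
A \emph{ceiling} is the top side of $\B$ or the bottom side of a rectangle. The top side of every face lies in one ceiling. We process the ceilings from the highest to the lowest, each with a set $X$ of candidates. For the top side of $\B$, let $X=\sset$. For the bottom side of a rectangle $R$, let $X$ be the union of the lists of the faces that stand on the top side of $R$. These lists are already known, because their ceilings are higher.

Let $\face_1,\dots,\face_r$ be the faces directly under the current ceiling, from left to right. By Lemmas~\ref{lem:apex} and~\ref{lem:through}, their lists are subsets of $X$. Query the map of $\py$ at their $r+1$ top corners, obtaining sites $t_0\succeq\dots\succeq t_r$. By Lemmas~\ref{lem:order} and~\ref{lem:apex}, $L_{\py}(\face_j)$ is contained in $S_j=\{s\mid t_j\preceq s\preceq t_{j-1}\}$. We test exactly the sites of $X\cap S_j$ for membership in $L_{\py}(\face_j)$.

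The sets $S_j\setminus\{t_j\}$ are pairwise disjoint, so every set $Y$ of sites satisfies
\[
\sum_{j=1}^r|Y\cap S_j|\le|Y|+r.
\]
Take for $Y$ the values of $\varphi$ on the ceiling. By Lemma~\ref{lem:apex}, the $r$ lists then have total size at most $k_R+r$, where $R\in\rset\cup\{\B\}$ owns the ceiling. Summing over all ceilings gives $O(\kappa)$. Taking $Y=X$ shows that we make at most $|X|+r$ tests at this ceiling. Each list contributes to at most one set $X$, so there are $O(m+\kappa)$ tests altogether.
\end{proof}

The lists for $\ny$ are computed symmetrically. So are those for $\px$ and $\nx$, in the horizontal decomposition.

\subsection{Two partial diagrams}
We call a point of $\F$ \emph{vertical} if some site is $\py$-farthest or $\ny$-farthest at it, and \emph{horizontal} otherwise. We now build a subdivision $\mathcal V$ that is correct at all vertical points.

Consider a face $\face$ of the vertical decomposition. If one of its two lists is empty, put an arbitrary site in it. Using~\eqref{eq:face} and the stack procedure of Lemma~\ref{lem:envelope}, compute the upper envelope of the keys $(u_s^{\py},s)$ over $s\in L_{\py}(\face)$. Do the same for $\ny$. Cut $\face$ vertically wherever the site or the slope of one of the two envelopes changes. This gives $O(|L_{\py}(\face)|+|L_{\ny}(\face)|)$ \emph{slabs}.

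Strictly between two consecutive cuts, each envelope is given by one site and one linear function. The same holds on each cut and on each vertical side of $\face$. The difference of the two linear functions has derivative $2$ with respect to $y$, so it vanishes on a single line. We split along that line and give each part the label $(s,\delta)$ of the larger key. A side shared by two faces receives the vertices of both and the labels of either. The definition of the lists and Lemma~\ref{lem:lists} now give the following.

\begin{lemma}\label{lem:partial}
With $O((m+\kappa)\log N)$ evaluations we can construct a subdivision $\mathcal V$ with $O(\kappa)$ elements. Each element has a label $(s,\delta)$ such that $u_s^\delta$ is a known linear function on the element, and $s$ is $\delta$-farthest at every vertical point of the element.
\end{lemma}

The horizontal decomposition yields a subdivision $\mathcal H$ with the same properties for the horizontal points.

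\subsection{Gluing along monotone chains}
The full overlay of $\mathcal V$ and $\mathcal H$ may have quadratic size, so we overlay them only where vertical and horizontal points can meet. Consider the grid in $\B$ formed by the $O(\kappa)$ horizontal and vertical lines through the vertices of $\mathcal V$ and $\mathcal H$. We store only the sorted lines. Every closed grid cell either lies in $\F$ or has its interior in an obstacle, and the cells of the first kind cover $\F\cap\B$.

For $\delta\in\{\py,\ny\}$ and $\delta'\in\{\px,\nx\}$, consider the predicate $U^\delta(p)\ge U^{\delta'}(p)$. These four predicates determine whether $p$ is vertical. A closed cell is \emph{mixed} if at least one of them is not constant on it.

\begin{lemma}\label{lem:mixed}
There are $O(\kappa)$ mixed cells, and they can be found with $O(\kappa\log N)$ evaluations.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $U^{\py}(p)\ge U^{\px}(p)$. We apply Lemma~\ref{lem:basic}, which also holds inside obstacles. Moving $p$ up by $\tau$ raises every $u_s^{\py}$ by at least $\tau$ and every $u_s^{\px}$ by at most $\tau$. Moving $p$ left by $\tau$ lowers every $u_s^{\py}$ by at most $\tau$ and every $u_s^{\px}$ by at least $\tau$. Both moves therefore preserve the predicate. So it is not constant on a cell exactly when it holds at the top-left corner and fails at the bottom-right corner.

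Number the horizontal lines upwards and the vertical lines rightwards. Let $r_i$ be the index of the lowest grid point on the $i$th vertical line at which the predicate holds, or one more than the largest index if there is none. The sequence $r_i$ is non-decreasing, so a walk that moves only up and right computes it with $O(\kappa)$ tests. Between the vertical lines $i$ and $i+1$, the cells we seek are those whose bottom line $j$ satisfies $r_i-1\le j<r_{i+1}$. There are at most $r_{i+1}-r_i+1$ of them, and these numbers sum to $O(\kappa)$.
\end{proof}

Let $J$ be the union of the mixed cells that lie in $\F$. Such a cell lies in a single slab of $\mathcal V$, and only its corners can be vertices of $\mathcal V$. Hence it meets $O(1)$ elements of $\mathcal V$. The overlay $\mathcal V'$ of $\mathcal V$ with the sides of these cells thus has size $O(\kappa)$. A standard plane sweep~\cite{bentley1979} constructs it, with a sample point in each element, in $O(\kappa\log N)$ time. We construct $\mathcal H'$ from $\mathcal H$ in the same way. Every element of $\mathcal V'$ or $\mathcal H'$ is either contained in $J$ or disjoint from $J$.

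Inside $J$, we intersect the elements of $\mathcal V'$ with those of $\mathcal H'$, which takes constant time per cell. Each intersection carries two labels, and at each of its points at least one of them gives the largest of all keys. We split the intersection according to the sign of the difference of the two linear functions, and keep the label with the larger key on each part.

A point outside $J$ has a neighborhood in $\F\cap\B$ that is covered by non-mixed cells containing the point. The four predicates are constant on this neighborhood. Since elements are connected, an element disjoint from $J$ consists entirely of vertical points or entirely of horizontal points, and one test at its sample point tells which. We keep the vertical elements of $\mathcal V'$ and the horizontal elements of $\mathcal H'$. Their labels are correct by Lemma~\ref{lem:partial}.

The parts kept inside and outside $J$ partition $\F\cap\B$ and have total complexity $O(\kappa)$. One more sweep assembles them into a subdivision $\mathcal D$ of size $O(\kappa)$. On each element of $\mathcal D$, the site $\varphi(p)$ is constant and the distance $d(\varphi(p),p)$ is linear. Erasing the redundant edges and vertices, as in Section~\ref{sec:prelim}, turns $\mathcal D$ into $\fvd$. In particular, $K=\Theta(\kappa)$. Beyond the construction in Theorem~\ref{thm:query}, we have used $O((m+\kappa)\log N)$ evaluations and $O(m+\kappa)$ space.

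\begin{theorem}\label{thm:fvd}
Given $m$ point sites and $n$ disjoint axis-aligned rectangular obstacles, with $N=n+m$, their geodesic $L_1$ farthest-point Voronoi diagram can be computed in
\[
n^{1+o(1)}+O(m\log^5N+K\log^4N)
\]
time and $n^{1+o(1)}+O(m+K)$ space, where $K$ is the complexity of the diagram.
\end{theorem}

The function $p\mapsto d(\varphi(p),p)$ is continuous on $\F$, has no minimizer outside $\B$, and is linear on each element of $\mathcal D$. Its minimum is therefore attained at a vertex of $\mathcal D$, and its minimizers form a union of elements. A single pass over $\mathcal D$ finds them.

\begin{corollary}\label{cor:center}
The $L_1$ geodesic center of the sites can be computed within the time and space bounds of Theorem~\ref{thm:fvd}.
\end{corollary}

\section{Concluding Remarks}
We have shown that the farthest-point Voronoi diagram among rectangles can be queried after almost linear preprocessing, and can be constructed in time almost linear in the size of the input and the output. The planar distance oracle enters only through Lemma~\ref{lem:eval}, so any improvement to it carries over. With the original construction of~\cite{oracle2023} in place of Fact~\ref{fact:oracle}, the size and query time in Theorem~\ref{thm:query} stay the same, and the term $n^{1+o(1)}$ in the running times becomes $n^{3/2+o(1)}$.

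We do not know whether the diagram can be computed in $O(N\log N+K)$ time, or whether $O(\log N)$ query time is possible with almost linear space. Our bound for the center depends on $K$, and it remains open whether a center point can be found in almost linear time in the worst case.

\end{document}
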